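\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\renewcommand\O{\mathcal O}
\renewcommand\P{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\M{\mathcal M}
\newcommand\eps{\varepsilon}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fj{\mathfrak j}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\rounddown[1]{\left\lfloor#1\right\rfloor}
\DeclareMathOperator\mult{mult}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Proj{Proj}
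\DeclareMathOperator\Spec{Spec}

\begin{document}

\title{Seshadri constants, jets, and Diophantine equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $L$ be an ample line bundle on a smooth complex projective variety $X$ of dimension $n$, and let $x\in X$. Write $s(kL,x)$ for the largest integer $s$ for which the map
$$
   H^0(X,kL)\longrightarrow kL\otimes\O_{X,x}/\fm_x^{s+1}
$$
is surjective. Demailly \cite[Sect.~6]{Dem92} identified the growth rate of these numbers with the Seshadri constant:
\begin{equation}\label{limit}
   \lim_{k\to\infty}\frac{s(kL,x)}k=\eps(L,x)=\inf_{C\ni x}\frac{L\cdot C}{\mult_xC}\,.
\end{equation}
Bauer and Szemberg \cite{BS09} asked how much of the sequence $s(kL,x)$ can be recovered from $\eps(L,x)$. They treated two cases: $X$ is Fano and $L=-K_X$, or $K_X$ is trivial. In both cases their bounds give
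$$
   0\le\rounddown{k\,\eps(L,x)}-s(kL,x)\le n+1\qquad\text{for all }k\ge1 .
$$
What remains of their question is the pattern that this bounded defect follows.

Related error terms on surfaces are eventually periodic. This holds in Zariski's Riemann--Roch problem, by Cutkosky and Srinivas \cite{CS93}. By Cutkosky and Kurano \cite{CK11}, it also holds for the regularity of symbolic powers of a monomial space curve when there is a negative curve, which is a problem about jets on a weighted projective plane. The natural form of the question is therefore:
\begin{quote}\it
   Suppose that $\eps(L,x)$ is a known rational number. Is the defect eventually periodic, and can its eventual behaviour be computed?
\end{quote}

We show that both answers are negative, in both cases of \cite{BS09}. The defect can encode any Diophantine equation. For a polynomial $Q\in\Z[t,v_1,\dots,v_m]$, put
$$
   \Sigma(Q)=\{\,k\in\N \mid Q(k,v)=0\text{ for some }v\in\N^m\text{ with }v_1+\dots+v_m\le k\,\},
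$$
where $\N=\{0,1,2,\dots\}$. We call $X$ \emph{Calabi--Yau} if $K_X=\O_X$ and $H^i(X,\O_X)=0$ for $0<i<n$.

\begin{introtheorem}\label{thm-diophantine}
   Fix positive integers $m$ and $\delta$. There are a smooth projective variety $X$ of Picard number one and an ample line bundle $L$, both defined over $\Q$, with the following property. For every $Q\in\Z[t,v_1,\dots,v_m]$ of degree at most $\delta$, there is a point $x_Q\in X(\Q)$ such that $\eps(L,x_Q)=1$ and, for all $k\ge3$,
   $$
      s(kL,x_Q)=\begin{cases} k-3 &\text{if } k\in\Sigma(Q),\\ k-2 &\text{if } k\notin\Sigma(Q).\end{cases}
   $$
   One can arrange either that
   \begin{itemize}
   \item[\rm(a)] $X$ is Fano and $L=-K_X$, or that
   \item[\rm(b)] $X$ is Calabi--Yau.
   \end{itemize}
\end{introtheorem}

For instance, there is a point on a Fano manifold at which $-kK_X$, for $k\ge3$, generates $(k-2)$-jets exactly when $k$ is prime (Example~\ref{ex-primes}). Since one variety serves for all $Q$, the unsolvability of Hilbert's tenth problem can be seen on a single manifold.

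\begin{introtheorem}\label{thm-undecidable}
   In each of the cases {\rm(a)} and {\rm(b)} there are a pair $(X,L)$ and two morphisms $a\mapsto x_a$ and $a\mapsto x'_a$ from $\mathbb A^1$ to $X$, all defined over $\Q$, such that $\eps(L,x_a)=\eps(L,x'_a)=1$ for all $a\in\N$ and the following hold.
   \begin{itemize}
   \item[\rm(i)] For every $a\in\N$, the sequence $k-s(kL,x_a)$ is eventually constant with value $2$ or $3$. No algorithm with input $a$ decides which value occurs.
   \item[\rm(ii)] No algorithm with input $a$ decides whether the sequence $k-s(kL,x'_a)$ is eventually periodic.
   \end{itemize}
\end{introtheorem}

The other main result of \cite{BS09} says that $\eps(-K_X,x)\le n$ on every Fano manifold other than $\P^n$. Values close to this bound were studied further in \cite{LZ18,Zhu18}. Our method determines the set of all values when the dimension is allowed to vary.

\begin{introtheorem}\label{thm-values}
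   For a real number $\rho>0$ the following are equivalent:
   \begin{itemize}
   \item[\rm(i)] $\rho^m\in\Q$ for some integer $m\ge1$;
   \item[\rm(ii)] $\rho=\eps(-K_X,x)$ for a point $x$ on a Fano manifold of Picard number one;
   \item[\rm(iii)] $\rho=\eps(L,x)$ for a point $x$ on a polarized Calabi--Yau manifold of Picard number one.
   \end{itemize}
\end{introtheorem}

Irrational one-point Seshadri constants were found only recently, on rational surfaces \cite{LU26a} and then on K3 surfaces and others \cite{Rol26}. Theorem~\ref{thm-values} uses the maximality of multipoint Seshadri constants proved by OpenAI \cite{OAI26}. Theorems~\ref{thm-diophantine} and~\ref{thm-undecidable} do not depend on that result.

The proofs have two steps. First we embed an arbitrary polarized scheme in a Fano or Calabi--Yau manifold, keeping control of its jets (Proposition~\ref{prop-embedding}). This is in the spirit of Miranda's examples \cite[5.2.1]{PAG} and of Vakil's ``Murphy's law'' \cite{Vak06}. The manifolds are weighted complete intersections in the sense of Mori \cite{Mor75}. Then we construct a scheme on which jet generation is governed by an Euler operator $P(\alpha_1\partial_1,\dots,\alpha_r\partial_r)$. Encoding Diophantine equations by such operators is a known device in the theory of differential equations \cite{DL84,AP12}. The way we make them appear is modelled on the description of vector bundles on a cuspidal cubic by matrices \cite{FM01}.

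Our manifolds have large dimension and our points are special. The results say nothing about very general points, and they do not settle the two questions that \cite{BS09} poses for principally polarized abelian surfaces.

\section{Fano varieties and varieties with trivial canonical bundle}

All graded algebras $R=\bigoplus_{k\ge0}R_k$ are commutative with $R_0=\C$. They may have nilpotent elements. We call $R$ \emph{polarized} if it is finitely generated, $Z=\Proj R$ is non-empty, and for every $k\gg0$ the elements of $R_k$ have no common zero on $Z$.

In that case, near any point of $Z$, a quotient $g/f$ with $f\in R_k$ and $g\in R_{k+1}$ is a unit of degree one. Hence $\O_Z(1)$ is an ample line bundle, and its powers are the sheaves $\O_Z(k)$. For a closed point $z\in Z$, let $s(R_k,z)$ be the supremum of the integers $s\ge-1$ for which
$$
   R_k\longrightarrow\O_Z(k)\otimes\O_{Z,z}/\fm_z^{s+1}
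$$
is surjective.

\begin{proposition}\label{prop-embedding}
   Let $R$ be a polarized algebra and $Z=\Proj R$. There is an integer $n_0\ge3$ with the following property. For every integer $\iota\ge0$, the scheme $Z$ embeds in a smooth projective variety $X$ of dimension $n=n_0+\iota$ with an ample line bundle $H$, such that
   $$
      \Pic X=\Z H,\qquad K_X=-\iota H,\qquad H^i(X,\O_X)=0\quad\text{for } 0<i<n,
   $$
   and such that for all $z\in Z$ and $k\ge1$:
   \begin{itemize}
   \item[\rm(i)] $s(kH,z)\le s(R_k,z)$;
   \item[\rm(ii)] if $0\le s\le k$ and $s(R_{k-i},z)\ge s-i$ for $i=0,\dots,s$, then $s(kH,z)\ge s$.
   \end{itemize}
   If $R$ is defined over $\Q$, then $X$, $H$ and the embedding can be chosen over $\Q$.
\end{proposition}

\begin{proof}
   Write $R=S/I$, where $S=\C[y_1,\dots,y_N]$ and $\deg y_j=a_j>0$. Let $Z^\times\subset\C^N\setminus\{0\}$ be the subscheme defined by $I$, and let $h_1,\dots,h_l$ be homogeneous generators of $I$. Choose a multiple $d\ge2$ of their degrees, so large that none of the spaces $R_{d-1}$ and $R_{d-\deg h_j}$ has a common zero on $Z$.

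   Then $I_d$ generates $I$ on $\C^N\setminus\{0\}$. Indeed, near a point of $Z^\times$, some unit multiple of each $h_j$ lies in $I_d$. At any other point some $h_j$ is non-zero, and a power of it lies in $I_d$.

   Let $f_1,\dots,f_e$ span $I_d$. We allow repetitions and take $e$ so large that $e(d-1)\ge\sum a_j+\dim Z+3$. Adjoin
   $$
      w=\iota+ed-\textstyle\sum a_j\ \ge\ e+\dim Z+3
   $$
   variables $b_1,\dots,b_w$ of degree one. Put
   $$
      F_i=f_i+G_i,\qquad \Gamma=S[b_1,\dots,b_w]/(F_1,\dots,F_e),\qquad X=\Proj\Gamma,
   $$
   where the $G_i$ are general elements of degree $d$ of the ideal $(b_1,\dots,b_w)$. If $R$ is defined over $\Q$, all these choices can be made over $\Q$.

   We claim that $X^\times=\Spec\Gamma\setminus\{0\}$ is smooth of codimension $e$ in $\C^{N+w}$. At a point with $b\ne0$ the $G_i$ can take arbitrary values, so on this open set the claim follows from generic smoothness. The locus $b=0$ in $X^\times$ is the scheme $Z^\times$. Write
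   $$
      G_i\equiv\sum_j g_{ij}b_j \pmod{(b_1,\dots,b_w)^2},\qquad g_{ij}\in S_{d-1}.
   $$
   At a given point of $Z^\times$, the $e\times w$ matrix $(g_{ij})$ can take any value. The matrices of rank less than $e$ have codimension $w-e+1>\dim Z$, and the rank is constant along $\C^*$-orbits. So for general $G_i$, the matrix $(\partial F_i/\partial b_j)=(g_{ij})$ has rank $e$ everywhere on $Z^\times$. This proves the claim.

   The group $\C^*$ acts freely on $X^\times$. This is clear where $b\ne0$, and it holds on $Z^\times$ because $R$ is polarized. Hence $X$ is smooth, $H=\O_X(1)$ is an ample line bundle, and
   $$
      n=N+w-e-1=n_0+\iota
   $$
   with $n_0\ge3$ independent of $\iota$. The ring $\Gamma$ is a complete intersection of dimension $n+1\ge4$ that is regular away from the vertex. It is therefore a normal Cohen--Macaulay domain. This gives $H^0(X,kH)=\Gamma_k$ and the vanishing of $H^i(X,\O_X)$ for $0<i<n$. By Grothendieck's theorem \cite[XI, 3.14]{SGA2}, $\Gamma$ is factorial, so $\Pic X=\Z H$. Adjunction gives
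   $$
      K_X=\bigl(ed-\textstyle\sum a_j-w\bigr)H=-\iota H .
   $$

   The subscheme $\{b=0\}$ of $X$ is $Z$, and $\Gamma_k$ and $R_k$ have the same image in $H^0(Z,\O_Z(k))$. This proves~(i).

   For (ii), trivialize $H$ near $z$. Let $\fb\subset\fm\subset\O_{X,z}$ be the ideal of $Z$ and the maximal ideal. Take a monomial $b^\gamma$ of degree $i\le s$ and an element $\varphi\in\O_{X,z}$. By assumption there is $g\in S_{k-i}$ with $\varphi-g\in\fb+\fm^{s-i+1}$. Then $b^\gamma g\in\Gamma_k$, and
   $$
      b^\gamma\varphi-b^\gamma g\in\fb^{i+1}+\fm^{s+1}.
   $$
   Thus $\fb^i\subset\Gamma_k+\fb^{i+1}+\fm^{s+1}$ for $i=0,\dots,s$. Since $\fb^{s+1}\subset\fm^{s+1}$, we get $\O_{X,z}=\Gamma_k+\fm^{s+1}$.
\end{proof}

Condition (ii) is useful when $s(R_k,z)$ grows no faster than $k$. We produce such algebras by pinching (cf.\ \cite{Fer03}), in the following elementary form.

\begin{lemma}\label{lem-pinch}
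   Let $R'$ be a polarized algebra, and let $J\subset R'$ be a homogeneous ideal defining a non-empty subscheme $W$ of $Z'=\Proj R'$. Let $C\subset R'/J$ be a graded subalgebra such that $C_k$ has no common zero on $W$ for $k\gg0$. Then the preimage $R\subset R'$ of $C$ is polarized. The morphism $Z'\to Z=\Proj R$ is finite, and $\Proj C$ is a closed subscheme of $Z$ with preimage $W$.

   If $z\in\Proj C$ and $\O'$ is the semilocal ring of $Z'$ at the points over $z$, then $\O_{Z,z}$ is the preimage in $\O'$ of the subring $\O_{\Proj C,z}\subset\O'/J\O'$.
\end{lemma}

\begin{proof}
   For $k\gg0$, the space $J_k$ has no common zero outside $W$, and $C_k$ has none on $W$. So $R_k$ has no common zero on $Z'$. Hence $R'$ is a finite module over the subalgebra generated by $R_k$, and so is its submodule $R$. It follows that $R$ is finitely generated and that $Z'\to Z$ is finite and surjective. In particular $R$ is polarized. The remaining assertions follow from the exact sequence $0\to J\to R\to C\to0$ by homogeneous localization.
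\end{proof}

As a first application we prove a more precise form of Theorem~\ref{thm-values}. We use the following result of OpenAI \cite{OAI26}, with the explicit threshold of \cite[Theorem~1]{LU26b} and \cite[Theorem~1.1]{Ito26}:
\begin{quote}\it
   If $m\ge2$ and $r>3^m$, then the Seshadri constant of $\O_{\P^m}(1)$ at $r$ very general points equals $r^{-1/m}$.
\end{quote}
Formula \eqref{limit} also holds for jets generated simultaneously at several points; see \cite[Sect.~2.1]{Ito26}.

\begin{proposition}\label{prop-values}
   Let $0<\rho\le1$ be a root of a rational number. There is an integer $n_0$ such that for every $\iota\ge0$ there are a pair $(X,H)$ as in Proposition~\ref{prop-embedding}, with $\dim X=n_0+\iota$ and $K_X=-\iota H$, and a point $z\in X$ with $\eps(H,z)=\rho$.
\end{proposition}

\begin{proof}
   Write $\rho^m=u^m/r$ with positive integers $u$, $m\ge2$ and $r>3^m$. Let $R'$ be the section ring of $\O_{\P^m}(u)$, and let $J$ be the ideal of $r$ very general points. Let $C$ be generated by an element $\gamma\in R'_1$ that vanishes at none of these points. Lemma~\ref{lem-pinch} gives an algebra $R$ and a point $z$ with
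   $$
      \O_{Z,z}=\C+\fn,\qquad \fm_z=\fn,
   $$
   where $\fn$ is the Jacobson radical of $\O'$.

   If we trivialize by $\gamma^k$, then $R_k$ is the preimage of $\C+\fn$ in $R'_k$. For $k\gg0$, the space $R'_k$ maps onto $\O'/\fn$. For such $k$, the space $R_k$ generates $s$-jets at $z$ if and only if $R'_k$ generates $s$-jets simultaneously at the $r$ points. Hence
   $$
      \lim_{k\to\infty}\frac{s(R_k,z)}k=u\,r^{-1/m}=\rho .
   $$

   Now apply Proposition~\ref{prop-embedding}. Part (i) gives $\eps(H,z)\le\rho$. Let $0<\rho'<\rho$ and $s=\rounddown{\rho'k}$. For $0\le i\le s$ we have $k-i\ge(1-\rho')k$. So for $k\gg0$,
   $$
      s(R_{k-i},z)\ge\rho'(k-i)\ge s-i .
   $$
   Part (ii) gives $s(kH,z)\ge\rounddown{\rho'k}$, and therefore $\eps(H,z)\ge\rho'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-values}]
   Every Seshadri constant of an ample line bundle has the form $(L^d\cdot V/\mult_xV)^{1/d}$ for a subvariety $V\ni x$ of some dimension $d\ge1$; see \cite[Proposition~5.1.9]{PAG}. So each of (ii) and (iii) implies (i).

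   Conversely, choose an integer $l\ge\rho$ and apply Proposition~\ref{prop-values} to $\rho/l$. Taking $\iota=l$ gives (ii). Taking $\iota=0$ and $L=lH$ gives (iii).
\end{proof}

\begin{remark}
   In Proposition~\ref{prop-values} the coindex $n+1-\iota$ does not depend on $\iota$, and $\eps(-K_X,z)=(n-n_0)\rho$. Hence the irrational values of $\eps(-K_X,x)/\dim X$ on Fano manifolds of Picard number one are dense in $[0,1]$. In particular, no inequality $\eps(-K_X,x)\ge cn$ with a constant $c<1$ forces rationality.
\end{remark}

\section{Jets and Euler operators}

In this section we construct a graded module whose jets detect the zeros of a polynomial. Fix integers $r\ge2$ and $g\ge1$. For $u\in\N^r$ write $|u|=u_1+\dots+u_r$.

Consider the standard graded ring
$$
   B=\C[\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_r]/(\beta_i\beta_j: i\ne j).
$$
Its $\Proj$ is a union of $r$ copies of $\P^r$. Let $p_i$ be the point at which all coordinates except $\beta_i$ vanish. It lies on the $i$-th copy only, and $\alpha_1/\beta_i,\dots,\alpha_r/\beta_i$ are local coordinates there. Let $\Omega$ be the product of the local rings at $p_1,\dots,p_r$, and let $\fa\subset\Omega$ be its Jacobson radical.

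We map $B_k$ to $\Omega$ by dividing by $\beta^k$, where $\beta=\beta_1+\dots+\beta_r$. A space of elements of $B_k$ \emph{generates $s$-jets} if it maps onto $\Omega/\fa^{s+1}$. We use the same term for spaces of tuples, with a direct sum of copies of $\Omega/\fa^{s+1}$ as the target.

For $f\in B$, define elements of $\C[\alpha]$ by
$$
   \bar f=f|_{\beta_1=\dots=\beta_r=0},\qquad
   \nabla_if=\Bigl(\frac{\partial f}{\partial\alpha_i}-\frac{\partial f}{\partial\beta_i}\Bigr)\Big|_{\beta_1=\dots=\beta_r=0}.
$$
These are well defined, and $\nabla_i(fh)=\bar f\,\nabla_ih+\bar h\,\nabla_if$. Let $A\subset B$ be the subalgebra generated by the elements
$$
   \ell_i=\alpha_i+\beta_i,\qquad\beta_i^2,\qquad\beta_i^3\qquad(1\le i\le r).
$$
For fixed $i$, these three elements generate the section ring of a line bundle of degree one on a cuspidal cubic. Every $\nabla_i$ vanishes on $A$. The ring $B$ is a finite $A$-module, and $A$ contains the ideals $\beta_i^2B$.

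Put $\Lambda=\{\mu\in\N^r: |\mu|\le g\}$. For $\mu\ne0$, let $i(\mu)$ be the least index $i$ with $\mu_i>0$, and let $\mu^-$ be obtained from $\mu$ by lowering that entry by one. Given a polynomial
$$
   P(u)=\sum_{\mu\in\Lambda}c_\mu u^\mu\in\C[u_1,\dots,u_r],
$$
let $M(P)\subset B^\Lambda$ be the set of tuples $(f_\mu)$ that satisfy
\begin{align}
   \bar f_\mu-\alpha_{i(\mu)}\nabla_{i(\mu)}f_{\mu^-}&=0\qquad\text{for all }\mu\ne0,\label{eq-chain}\\
   \sum_{\mu\in\Lambda}c_\mu\bar f_\mu&=0.\label{eq-sum}
\end{align}
This is a graded $A$-module, and it contains $\beta_i^2B^\Lambda$ for all $i$. Finally, put
$$
   \chi_P(k)=\begin{cases}1&\text{if $P(u)=0$ for some $u\in\N^r$ with $|u|=k$,}\\0&\text{otherwise.}\end{cases}
$$

\begin{proposition}\label{prop-euler}
   Suppose that $P(0)\ne0$, and let $k\ge2$. Then $A_k$ generates $(k-2)$-jets. The space $M(P)_k$ generates $s$-jets if and only if
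   $$
      s\le k-1-\chi_P(k).
   $$
\end{proposition}

\begin{proof}
   A basis of $B_k$ consists of the monomials of $\C[\alpha]_k$ and the monomials $\beta_i^j\alpha^v$ with $j\ge1$ and $|v|=k-j$. The monomial $\beta_i^j\alpha^v$ has germ $(\alpha/\beta_i)^v$ at $p_i$ and germ zero at the other points. This has three consequences:
   \begin{itemize}
   \item The monomials with $j\ge2$ generate $(k-2)$-jets. Hence so do $A_k$ and $M(P)_k$.
   \item The map $B_k\to\Omega/\fa^k$ is surjective, with kernel $\C[\alpha]_k$.
   \item The space $B_k$ does not generate $k$-jets, because $\dim\fa^k/\fa^{k+1}=r\dim\C[\alpha]_k$ and $r\ge2$.
   \end{itemize}

   It remains to decide when $M(P)_k$ generates $(k-1)$-jets. The left-hand sides of \eqref{eq-chain} and \eqref{eq-sum} define a linear map
   $$
      \Phi:B_k^\Lambda\longrightarrow\C[\alpha]_k^\Lambda
   $$
   with kernel $M(P)_k$. This map is surjective. Indeed, $f\mapsto\bar f$ identifies $\C[\ell]_k$ with $\C[\alpha]_k$. On $\C[\ell]_k^\Lambda$ the terms involving $\nabla$ vanish, so $\Phi$ acts there by a constant matrix, which is invertible because $c_0\ne0$.

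   By the second point above, $M(P)_k$ generates $(k-1)$-jets if and only if
   $$
      \ker\Phi+\C[\alpha]_k^\Lambda=B_k^\Lambda .
   $$
   This means that the restriction of $\Phi$ to $\C[\alpha]_k^\Lambda$ is surjective. That restriction is an endomorphism of a finite-dimensional space, so it is surjective if and only if it is injective.

   On $\C[\alpha]$ we have $\bar f=f$, and $\alpha_i\nabla_i$ is the Euler operator $\theta_i=\alpha_i\,\partial/\partial\alpha_i$. So \eqref{eq-chain} says that $f_\mu=\theta^\mu f_0$ for all $\mu$, and \eqref{eq-sum} becomes
   $$
      P(\theta_1,\dots,\theta_r)f_0=0 .
   $$
   Since $P(\theta)\alpha^u=P(u)\alpha^u$, this equation has a non-zero solution of degree $k$ exactly when $\chi_P(k)=1$.
\end{proof}

To treat all $P$ at once, we now regard the $c_\mu$ as variables. Let $\M\subset B[c]^\Lambda$ be the set of solutions of \eqref{eq-chain} and \eqref{eq-sum}. It is a finite $A[c]$-module that contains $\beta_i^2B[c]^\Lambda$. It is bigraded by the degree in $B$ and the degree in $c$.

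\begin{lemma}\label{lem-lift}
   Let $P(0)\ne0$ and $k\ge2$, and let $f\in M(P)_k$ vanish at $p_1,\dots,p_r$. Then $f$ is obtained by substituting the coefficients of $P$ into an element of $\M_{k,1}$ that vanishes at $p_1,\dots,p_r$ for every value of $c$.
\end{lemma}

\begin{proof}
   Let $h_\mu=\bar f_\mu(\ell_1,\dots,\ell_r)\in A_k$, so that $\bar h_\mu=\bar f_\mu$. Put
   $$
      \tilde f_0=c_0f_0-\sum_{\mu\in\Lambda}c_\mu h_\mu,\qquad
      \tilde f_\mu=c_0f_\mu\quad\text{for }\mu\ne0 .
   $$
   The tuple $\tilde f$ satisfies \eqref{eq-chain} because $\nabla_ih_\mu=0$, and it satisfies \eqref{eq-sum} identically in $c$. So $\tilde f\in\M_{k,1}$. At the coefficients of $P$, the sum $\sum c_\mu h_\mu$ vanishes, and $\tilde f$ specializes to $P(0)f$.

   The value of $\tilde f$ at $p_i$ is a tuple $\lambda_i$ of linear forms in $c$, and these vanish at the coefficients of $P$. As $k\ge2$, we have $\beta_i^k\lambda_i\in\M_{k,1}$. The required element is $P(0)^{-1}\bigl(\tilde f-\sum_i\beta_i^k\lambda_i\bigr)$.
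\end{proof}

\section{Diophantine sets}

We now turn the module $\M$ into a polarized algebra and merge the points $p_1,\dots,p_r$ into one. Let $T=\Proj\C[c]$ be the projective space of polynomials of degree at most $g$ in $r$ variables. Define
$$
   R'=\bigoplus_{k\ge0}R'_k,\qquad R'_k=\bigl(A_k\otimes\C[c]_k\bigr)\oplus\M_{k-3,k},
$$
where the product of any two elements of $\M$ is zero. This is the diagonal subring of a finitely generated bigraded algebra, so it is finitely generated. The underlying space of $Z'=\Proj R'$ is that of $\Proj A\times T$. For $k\ge2$, the elements $\ell_i^kc_\mu^k$ and $\beta_i^kc_\mu^k$ have no common zero on it. Hence $R'$ is polarized.

After inverting $\beta_i^2$, the ring $A$ coincides with $B$ and the module $\M$ coincides with $B[c]^\Lambda$. So the open set $\beta_i^2\ne0$ of $Z'$ is the product
\begin{equation}\label{eq-product}
   \mathbb A^r\times T\times\Spec(\C\oplus\C^\Lambda),
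\end{equation}
where $\C^\Lambda$ is an ideal of square zero. Let $T_i$ be the reduced subscheme $\{p_i\}\times T$ of this open set, and let $\fj$ be the ideal sheaf of $T_1\cup\dots\cup T_r$.

Let $J\subset R'$ be the homogeneous ideal of the elements that are sections of $\fj^2$. Define $R\subset R'$ by
$$
   R_0=\C,\qquad R_1=J_1,\qquad R_k=J_k\oplus\beta^k\,\C[c]_k\quad\text{for }k\ge2 .
$$
This is the construction of Lemma~\ref{lem-pinch}, with $\Proj C=T$. So $R$ is polarized, $T$ is a closed subscheme of $Z=\Proj R$, and each $T_i$ maps isomorphically onto $T$. Everything is defined over $\Q$. We write $z_P\in T\subset Z$ for the point given by a polynomial $P\ne0$.

\begin{proposition}\label{prop-scheme}
   If $P(0)\ne0$, then for all $k\ge5$,
   $$
      s(R_k,z_P)=\rounddown{\frac{k-4-\chi_P(k-3)}2}.
   $$
\end{proposition}

\begin{proof}
   Normalize $P$ so that $P(0)=1$, write $z=z_P$, and trivialize $\O(1)$ by $\beta c_0$. Let $\tau$ denote the affine coordinates on $\{c_0\ne0\}\subset T$ centred at $P$. Let $\O'$ be the semilocal ring of $Z'$ at the $r$ points $(p_i,P)$. By \eqref{eq-product},
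   $$
      \O'/\tau\O'=\Omega\oplus\Omega^\Lambda .
   $$
   The Jacobson radical $\fn$ of this ring is the image of $\fj$, and
   $$
      \fn^j=\fa^j\oplus\fa^{j-1}\Omega^\Lambda\qquad\text{for }j\ge1 .
   $$
   Lemma~\ref{lem-pinch} gives $\O_{Z,z}=\O_{T,P}\oplus\fj^2$. By \eqref{eq-product} again, $\O'/\fj^2$ is free over $\O_{T,P}$, so $\fj^2\cap\tau\O'=\tau\fj^2$. Hence $\O_{Z,z}/\tau\O_{Z,z}=\C\oplus\fn^2$, and for $s\ge0$ we obtain
   \begin{equation}\label{eq-fibre}
      \O_{Z,z}/(\tau\O_{Z,z}+\fm_z^{s+1})=(\C\oplus\fn^2)/\fn^{2s+2}.
   \end{equation}

   Suppose first that $R_k$ generates $s$-jets at $z$, where $s\ge0$. Then $R_k$ maps onto the ring \eqref{eq-fibre}. The second component of an element of $R_k$ specializes at $P$ to an element of $M(P)_{k-3}$. So the image of $M(P)_{k-3}$ in $\Omega^\Lambda/\fa^{2s+1}\Omega^\Lambda$ contains $\fa\Omega^\Lambda/\fa^{2s+1}\Omega^\Lambda$. Since $k-3\ge2$, the space $M(P)_{k-3}$ also generates $0$-jets. It therefore generates $2s$-jets, and Proposition~\ref{prop-euler} gives
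   \begin{equation}\label{eq-bound}
      2s\le k-4-\chi_P(k-3).
   \end{equation}

   Conversely, let $s\ge0$ satisfy \eqref{eq-bound}. By Proposition~\ref{prop-euler}, $A_k$ generates $(2s+1)$-jets and $M(P)_{k-3}$ generates $2s$-jets. So every class in $\fn^2/\fn^{2s+2}$ is represented by a pair $(a,f)$, where $a\in A_k$ has germ in $\fa^2$ and $f\in M(P)_{k-3}$ vanishes at all the $p_i$. Lift $f$ to $\hat f\in\M_{k-3,1}$ by Lemma~\ref{lem-lift}. The product of $(c_0a,\hat f)$ with any element of $\C[c]_{k-1}$ then lies in $J_k$.

   Let $U\subset\O_{Z,z}$ be spanned by $1$ and the germs of the elements $c_0^{k-1}(c_0a,\hat f)$. Then $U$ maps onto the ring \eqref{eq-fibre}. It follows that the spaces $\tau^\gamma U$ with $|\gamma|\le s$ span $\O_{Z,z}/\fm_z^{s+1}$. As $s\le k-1$, all these spaces lie in the image of $R_k$. Hence $R_k$ generates $s$-jets at $z$.
\end{proof}

We pinched along $\fj^2$ rather than $\fj$ in order to halve the growth rate. This is what allows the exact values to survive the embedding in a manifold.

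\begin{theorem}\label{thm-universal}
   Let $r\ge2$, $g\ge1$ and $\iota\ge0$. There is a smooth projective variety $X$ over $\Q$ with $\Pic X_\C=\Z H$, where $H$ is ample, with $K_X=-\iota H$, and with $H^i(X,\O_X)=0$ for $0<i<\dim X$. It admits an embedding $T\to X$, $P\mapsto z_P$, over $\Q$ such that for $L=2H$ and every $P$ with $P(0)\ne0$,
   $$
      \eps(L,z_P)=1\qquad\text{and}\qquad s(kL,z_P)=k-2-\chi_P(2k-3)\quad\text{for all }k\ge3 .
   $$
\end{theorem}

\begin{proof}
   Apply Proposition~\ref{prop-embedding} to $R$. Let $k\ge3$ and $s=k-2-\chi_P(2k-3)$. Then $s\ge0$, and Proposition~\ref{prop-scheme} gives $s(R_{2k},z_P)=s$. For $1\le i\le s$ we have $2k-i\ge k+2\ge5$, so the same proposition gives
   $$
      s(R_{2k-i},z_P)\ge\rounddown{\frac{2k-i-5}2}\ge k-2-i\ge s-i .
   $$
   By parts (i) and (ii) of Proposition~\ref{prop-embedding}, $s(2kH,z_P)=s$. The value of the Seshadri constant follows from \eqref{limit}.
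\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-diophantine}]
   Use Theorem~\ref{thm-universal} with $r=m+2$ and $g=2\delta$. Take $\iota=2$ in case (a) and $\iota=0$ in case (b). Given $Q$, put $t=u_1+\dots+u_{m+1}$ and
   \begin{equation}\label{eq-PQ}
      P(u)=Q(t,u_1,\dots,u_m)^2+(t-u_{m+2}-3)^2 .
   \end{equation}
   Then $P(0)\ge9$, and we set $x_Q=z_P$.

   Let $k\ge3$. A zero $u\in\N^r$ of $P$ satisfies $u_{m+2}=t-3$, and hence $|u|=2t-3$. So the zeros with $|u|=2k-3$ correspond to the solutions $(u_1,\dots,u_{m+1})\in\N^{m+1}$ of
   $$
      u_1+\dots+u_{m+1}=k,\qquad Q(k,u_1,\dots,u_m)=0 .
   $$
   Thus $\chi_P(2k-3)=1$ if and only if $k\in\Sigma(Q)$.
\end{proof}

\begin{example}[Prime numbers]\label{ex-primes}
   For $Q=t-(v_1+2)(v_2+2)$, the set $\Sigma(Q)$ consists of the composite numbers. We obtain a Fano manifold $X$ and a point $x$ with $\eps(-K_X,x)=1$ such that, for $k\ge3$,
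   $$
      -kK_X\text{ generates $(k-2)$-jets at }x\quad\Longleftrightarrow\quad k\text{ is prime.}
   $$
   The sequence begins as follows, with the values at primes in bold:
   $$
   \renewcommand\arraystretch{1.2}
   \begin{array}{c|rrrrrrrrrrr}\hline
      k          & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 13\\ \hline
      s(-kK_X,x) & \mathbf1 & 1 & \mathbf3 & 3 & \mathbf5 & 5 & 6 & 7 & \mathbf9 & 9 & \mathbf{11}\\ \hline
   \end{array}
   $$
\end{example}

\begin{example}[Dependence on the point]
   Take $Q=t-av_1$ with an integer $a\ge1$. Then $s(kL,x_Q)=k-3$ exactly when $a$ divides $k$. So a single Fano or Calabi--Yau manifold contains points of Seshadri constant $1$ at which the defect is periodic with any prescribed minimal period.
\end{example}

For the last proof we use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat93} in this form:
\begin{quote}\it
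   There is a polynomial $F\in\Z[a,v_1,\dots,v_l]$ such that no algorithm decides, for given $a\in\N$, whether $F(a,v)=0$ has a solution $v\in\N^l$.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm-undecidable}]
   Let $m=l+1$, and put
   $$
      Q_a=F(a,v_1,\dots,v_l),\qquad Q'_a=F(a,v_1,\dots,v_l)^2+(t-v_m^2)^2 .
   $$
   Their degrees in $(t,v)$ are bounded by a number $\delta$ that does not depend on $a$. Let $(X,L)$ be the pair constructed in the proof of Theorem~\ref{thm-diophantine}, and set $x_a=x_{Q_a}$ and $x'_a=x_{Q'_a}$. In both cases the coefficients of \eqref{eq-PQ} are integer polynomials in $a$, and the coefficient of $u_{m+2}^2$ is $1$. So $a\mapsto x_a$ and $a\mapsto x'_a$ are morphisms $\mathbb A^1\to T\subset X$ defined over $\Q$.

   Suppose that $F(a,v)=0$ has no solution in $\N^l$. Then $\Sigma(Q_a)$ and $\Sigma(Q'_a)$ are empty, and both sequences equal $2$ for all $k\ge3$.

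   Suppose that it has a solution. Then $\Sigma(Q_a)$ contains all large integers, so the first sequence is eventually $3$. The set $\Sigma(Q'_a)$ consists of all but finitely many squares, so the second sequence is not eventually periodic.

   An algorithm as in (i) or (ii) would therefore decide whether $F(a,v)=0$ is solvable.
\end{proof}

\begin{remark}
   Each single number $s(kL,x_a)$ is computable, for instance from the formula of Theorem~\ref{thm-diophantine}. So the index from which $k-s(kL,x_a)$ is constant is not bounded by any computable function of $a$, although $X$, $L$ and the Seshadri constant are fixed.
\end{remark}

The construction leaves two questions open:
\begin{itemize}
\item If $x$ is very general and $\eps(L,x)$ is rational, is $k\,\eps(L,x)-s(kL,x)$ eventually periodic?
\item What is the least dimension in which periodicity fails at some point with rational Seshadri constant?
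\end{itemize}

\end{document}
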